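\documentclass[oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfoc}{\mathfrak{o}_\Sigma}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
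\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\title[Deformations of Toric Varieties via the Open Torus]{Locally Trivial Deformations of Toric Varieties\\ via the Open Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ilten and Robins that describes the locally trivial deformations of a toric variety $X_\Sigma$ by a combinatorial functor $\Def_\Sigma$. The proof consists of two computations in a single nilpotent group attached to the open torus. It needs no differential graded Lie algebras, obstruction theories, or smoothness criteria. It also shows that $X_\Sigma$ need not be $\QQ$-factorial. In particular, the theorem holds for every complete toric variety.
\end{abstract}
\maketitle

\section{Introduction}
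\subsection{Background and motivation}
Fix a normal toric variety $X=X_\Sigma$ over an algebraically closed field $\KK$ of characteristic zero. Since $X$ is determined by the fan $\Sigma$, one would like to read off its functor $\Def'_X$ of locally trivial deformations from $\Sigma$ as well. For smooth complete $X$, this was done to first order by N.~Ilten \cite{Ilt11}, and the quadratic obstructions were determined by Ilten and C.~Turo \cite{IT20}. Both answers involve the cohomology of subsets $V_{\rho,\bu}$ of the support of $\Sigma$, indexed by a ray $\rho$ and a character $\bu$.

Ilten and S.~Robins \cite{IR24} extended this description to all orders. They defined a functor $\Def_\Sigma$ by a non-linear equation on \v{C}ech zero-cochains of the $V_{\rho,\bu}$, proved that it agrees with $\Def'_X$ under mild hypotheses, and used it to compute deformation spaces. Their statement is elementary, but their proof draws on a good deal of abstract deformation theory. Our purpose is to give a direct proof.

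\subsection{Main results}
The functor $\Def_\Sigma$ is recalled in Definition \ref{defn:cdef}. We will prove the following.

\begin{thm}[See Theorem \ref{thm:iso}]\label{thm:main}
Suppose that the toric variety $X=X_\Sigma$ has no torus factors and that $H^1(X,\CO_X)$ and $H^2(X,\CO_X)$ vanish. Then $\Def_\Sigma\cong\Def'_X$.
\end{thm}

\noindent For $\QQ$-factorial $X$, this is the main theorem of Ilten and Robins \cite[Theorems 1.2.1 and 5.1.4]{IR24}, with the same isomorphism. Our proof never uses $\QQ$-factoriality, so it covers all complete toric varieties (Corollary \ref{cor:complete}). It also separates the two vanishing hypotheses: that of $H^1$ gives injectivity, and that of $H^2$ gives surjectivity. Neither can be dropped, see \S\ref{sec:examples}.

\subsection{Our approach}
The isomorphism of \cite{IR24} is a composition
\[
\Def_\Sigma\xrightarrow{\ \kappa\ }\rF_{\mcL}\xrightarrow{\ \eta\ }\rF_{\T_X}\xrightarrow{\ \exp\ }\Def'_X.
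\]
Here $\mcL=\bigoplus_\rho\CO(D_\rho)$ is the middle term of the Euler sequence, and $\rF$ denotes non-abelian \v{C}ech one-cocycles up to equivalence. The last map is the usual gluing of charts, so the content of the theorem lies in $\kappa$ and $\eta$.

To treat $\kappa$, Ilten and Robins introduce an auxiliary functor, compute its tangent space, construct a complete obstruction theory for it, and apply the standard smoothness criterion \cite[\S2.4]{IR24}. To treat $\eta$, they pass to Thom--Whitney totalizations and invoke a comparison theorem for differential graded Lie algebras \cite{FMM12,Man22}. They also indicate an alternative to this last step, modelled on work of J.~Christophersen and J.~Kleppe \cite{CK19}; see \cite[\S2.3]{IR24}.

We replace both arguments by one observation. Every chart of $X$ contains the open torus, so all entries $y_{ij}$ of a cocycle lie in a single group, and in that group the cocycle has the explicit trivialization
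\begin{equation}\label{eq:triv}
y_{ij}=y_{0i}^{-1}\,y_{0j}.
\end{equation}
For a cocycle of $\mcL$, the zero-cochain $(y_{0i})$ is already a preimage under $\kappa$, once each $y_{0i}$ has been moved to a suitable representative of its coset. For a cocycle of $\T_X$, we conjugate by lifts of the $y_{0i}$. This moves the problem of lifting the cocycle into the kernel of $\eta$, which is abelian. The problem then becomes a \emph{linear} equation, and we solve it in one step over the whole Artinian base.

\subsection{Other related literature}
The functor $\Def_\Sigma$, the three maps above, and the idea of embedding $\mcL$ in its sections over the torus are due to Ilten and Robins. So are the bracket on $\mcL$ and its interpretation in the homogeneous coordinates of D.~Cox \cite{Cox95}. For the Euler sequence of a simplicial toric variety, see \cite[\S12]{BC94} and \cite[Theorem 8.1.6]{CLS11}. We check it for arbitrary fans by the computation of homogeneous vector fields that goes back to M.~Demazure \cite{Dem70}.

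The two devices that we combine with \eqref{eq:triv} are also classical. Lemma \ref{lemma:coset} is a formal version of the construction of cross-sections in nilpotent Lie groups, cf.~\cite[\S1.2]{CG90}. Proposition \ref{prop:lift} is an instance of twisting an abelian kernel in non-abelian cohomology, as in the work of A.~Grothendieck and J.~Frenkel \cite{Gro55,Fre57}; see also \cite[I.5]{Ser97}. B.~Bakker, H.~Guenancia, and C.~Lehn apply the central and split cases of that technique to locally trivial deformations \cite[\S2.1]{BGL22}. Our contribution is to notice that these devices suffice for Theorem \ref{thm:main}, and that \eqref{eq:triv} reduces each of them to a few lines. We prove both in full.

\subsection{Organization}
Sections \ref{sec:functors} and \ref{sec:toric} fix notation and establish the Euler sequence. The proof of Theorem \ref{thm:main} is in \S\ref{sec:proof}, and two examples follow in \S\ref{sec:examples}. Appendix \ref{ap:glue} recalls why gluing charts yields all locally trivial deformations. A reader familiar with \cite{IR24} may go directly to \S\ref{sec:proof}.

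\section{Deformation functors}\label{sec:functors}
\subsection{Setup}
Throughout, $A$ is a local Artinian $\KK$-algebra with maximal ideal $\mfm$ and $A/\mfm=\KK$, and $\otimes$ means $\otimes_\KK$. For a Lie algebra $\mfg$, the Baker--Campbell--Hausdorff product
\[
x\star y=\log(e^xe^y)=x+y+\tfrac12[x,y]+\cdots
\]
makes $\mfg\otimes\mfm$ a group, functorially in $\mfg$ and $A$. We write $xy$ for $x\star y$. The identity is $0$, the inverse $x^{-1}$ is $-x$, and $xy=x+y$ whenever $[x,y]=0$. An element $y\in\mfg\otimes\mfm^k$ is central modulo $\mfm^{k+1}$, so for all $x\in\mfg\otimes\mfm$ it satisfies
\begin{equation}\label{eq:central}
xy\equiv x+y\quad\text{and}\quad xyx^{-1}\equiv y\qquad\mod \mfg\otimes\mfm^{k+1}.
\end{equation}

\subsection{Cocycles and gluing}
Let $\sU=\{U_0,\dots,U_n\}$ be an affine open cover of a variety $X$, and write $U_{ij}=U_i\cap U_j$, and so on. Our \v{C}ech cochains are indexed by all tuples of indices, with repetitions allowed. As $X$ is separated, the complex $\check C^\bullet(\sU,\CO_X)$ computes $H^\bullet(X,\CO_X)$.

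\begin{defn}
Let $\F$ be a sheaf whose sections over the sets $U_{i_0\dots i_p}$ are Lie algebras, compatibly with restriction. A \emph{cocycle} of $\F$ over $A$ is a family of elements $y_{ij}\in\F(U_{ij})\otimes\mfm$ with $y_{ij}y_{jk}=y_{ik}$ on $U_{ijk}$. Cocycles $y$ and $y'$ are \emph{equivalent} if
\[
y'_{ij}=a_i\,y_{ij}\,a_j^{-1}\qquad\text{for some } a_i\in\F(U_i)\otimes\mfm.
\]
We write $\rF_\F(A)$ for the set of equivalence classes.
\end{defn}

\noindent A cocycle is automatically alternating, so $\rF_\F$ is the functor of \cite[\S2.3]{IR24}. The next fact is standard, see e.g.~\cite[\S2.1]{BGL22} or Appendix \ref{ap:glue}.

\begin{lemma}\label{lemma:glue}
Given a cocycle $h$ of $\T_X$, glue the schemes $U_i\times\spec A$ by the automorphisms $\exp(h_{ij})$. This defines an isomorphism $\exp:\rF_{\T_X}\to\Def'_X$.
\end{lemma}

\section{Toric varieties}\label{sec:toric}
\subsection{Preliminaries}
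Let $M$ and $N$ be dual lattices, $\Sigma$ a fan in $N_\RR$, and $X=X_\Sigma$. A cone $\sigma\in\Sigma$ has a set of rays $\sigma(1)$ and a chart $U_\sigma=\spec\KK[\sigma^\vee\cap M]$. A ray $\rho\in\Sigma(1)$ has a primitive generator $n_\rho$ and a divisor $D_\rho$, and we put $\rho(\bu)=n_\rho(\bu)$ for $\bu\in M$. We number the maximal cones $\sigma_0,\dots,\sigma_n$ and cover $X$ by their charts. A subscript $i_0\dots i_p$ stands for the cone $\sigma_{i_0}\cap\dots\cap\sigma_{i_p}$.

From now on we assume that $X$ has no torus factors, that is, the $n_\rho$ span $N_\RR$. Setting $\chi^\bu=\prod_\rho z_\rho^{\rho(\bu)}$ then makes $\KK[M]$ a subring of $P=\KK[z_\rho^{\pm1}:\rho\in\Sigma(1)]$. Put $f_\rho=z_\rho\,\partial/\partial z_\rho$ and
\[
L=\bigoplus_{\rho\in\Sigma(1),\ \bu\in M}\KK\cdot\chi^\bu f_\rho\ \subseteq\ \Der(P).
\]
We identify $\KK^{\Sigma(1)}$ with the span of the $f_\rho$. Let $r\mapsto\bar r$ be the surjection $\KK^{\Sigma(1)}\to N_\KK=N\otimes_\ZZ\KK$ sending $f_\rho$ to $n_\rho$, and let $R$ be its kernel. Since $r(\chi^\bv)=\bar r(\bv)\chi^\bv$, we have
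\begin{equation}\label{eq:bracket}
[\chi^\bu r,\chi^\bv r']=\chi^{\bu+\bv}\big(\bar r(\bv)\,r'-\bar r'(\bu)\,r\big).
\end{equation}
Thus $L$ is a Lie algebra, with the bracket of \cite[\S5.1]{IR24}, and its subspace $\KK[M]\otimes R$ is abelian. Restricting derivations to $\KK[M]$ gives a homomorphism of Lie algebras $\eta:L\to\Der(\KK[M])$.

The space $L$ consists of the sections of $\mcL=\bigoplus_\rho\CO(D_\rho)$ over the open torus, with $f_\rho$ marking the summand. By the definition of $\CO(D_\rho)$, the subspace $L_\sigma=\mcL(U_\sigma)$ is spanned by those $\chi^\bu f_\rho$ for which
\begin{equation}\label{eq:section}
\rho'(\bu)+\delta_{\rho\rho'}\geq0\qquad\text{for all }\rho'\in\sigma(1),
\end{equation}
where $\delta$ is the Kronecker symbol. Now $\chi^\bu f_\rho$ sends $z_\rho$ to $\chi^\bu z_\rho$ and kills the other variables. Condition \eqref{eq:section} says that $\chi^\bu z_\rho$ lies in the subring $P_\sigma\subseteq P$ in which the variables indexed by $\sigma(1)$ are not inverted. Hence $L_\sigma$ is the set of elements of $L$ that preserve $P_\sigma$, and so it is a Lie subalgebra.

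\subsection{Euler sequence}
The following holds whether or not $\sigma$ is simplicial.

\begin{lemma}\label{lemma:euler}
For every $\sigma\in\Sigma$ there is an exact sequence
\[
0\to\CO_X(U_\sigma)\otimes R\to L_\sigma\xrightarrow{\ \eta\ }\T_X(U_\sigma)\to0.
\]
\end{lemma}
\begin{proof}
Inside $\KK[M]$, the ring $\CO_X(U_\sigma)$ is the intersection of its localizations $\CO_X(U_\rho)$ for $\rho\in\sigma(1)$. So $\T_X(U_\sigma)$ consists of the derivations of $\KK[M]$ preserving each of these rings, a condition that may be tested degree by degree.

A derivation of degree $\bu$ has the form $\chi^\bv\mapsto\nu(\bv)\chi^{\bu+\bv}$ with $\nu\in N_\KK$. It preserves $\CO_X(U_\rho)$ if and only if $\nu(\bv)=0$ whenever $0\leq\rho(\bv)<-\rho(\bu)$. This is no condition if $\rho(\bu)\geq0$, it means $\nu\in\KK n_\rho$ if $\rho(\bu)=-1$, and it means $\nu=0$ if $\rho(\bu)\leq-2$. Distinct rays of $\sigma$ span distinct lines. Comparing with \eqref{eq:section}, we find that in degree $\bu$ the three terms of the sequence are
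\begin{enumerate}[label={(\roman*)}]
\item $R\to\KK^{\Sigma(1)}\to N_\KK$, if $\bu\in\sigma^\vee$;
\item $0\to\KK f_\rho\to\KK n_\rho$, if $\rho(\bu)=-1$ for one $\rho\in\sigma(1)$ and $\bu$ is non-negative on the other rays of $\sigma$;
\item all zero, otherwise.
\end{enumerate}
Each of these is a short exact sequence.
\end{proof}

\section{Deformations of toric varieties}\label{sec:proof}
All computations in this section take place in the group $G=L\otimes\mfm$. It has subgroups $G_\sigma=L_\sigma\otimes\mfm$, with $G_\sigma\subseteq G_\tau$ when $\tau$ is a face of $\sigma$.

\subsection{The combinatorial deformation functor}
For $\rho\in\Sigma(1)$ and $\bu\in M$, put
\[
V_{\rho,\bu}=\bigcup_{\sigma\in\Sigma}\conv\{n_{\rho'}:\rho'\in\sigma(1),\ \rho'(\bu)+\delta_{\rho\rho'}<0\},
\]
and let $\sV_{\rho,\bu}$ be its cover by the sets $V_{\rho,\bu}\cap\sigma_i$. Because cones of $\Sigma$ meet in common faces, $V_{\rho,\bu}\cap\sigma$ is just the term of this union indexed by $\sigma$. It is therefore convex, and by \eqref{eq:section} it is empty exactly when $\chi^\bu f_\rho\in L_\sigma$.

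Let $W_\sigma$ be the span of the $\chi^\bu f_\rho$ that are not in $L_\sigma$, so that $L=W_\sigma\oplus L_\sigma$. Sending $\chi^\bu f_\rho$ to the constant function $1$ on $V_{\rho,\bu}\cap\sigma$ defines a linear map
\[
\lambda_\sigma:L\to\bigoplus_{\rho,\bu}H^0(V_{\rho,\bu}\cap\sigma,\KK).
\]
It has kernel $L_\sigma$ and restricts to an isomorphism on $W_\sigma$. We call the inverse of this isomorphism $s_\sigma$, and keep the same notation after tensoring with $\mfm$.

\begin{defn}[{\cite[\S5.1]{IR24}}]\label{defn:cdef}
For $\alpha\in\bigoplus_{\rho,\bu}\check C^0(\sV_{\rho,\bu},\mfm)$, put
\[
\kappa(\alpha)_{ij}=s_i(\alpha_i)^{-1}\,s_j(\alpha_j)\in G,\qquad
\mfoc(\alpha)_{ij}=\lambda_{ij}\big(\kappa(\alpha)_{ij}\big).
\]
Then $\Def_\Sigma(A)=\{\alpha:\mfoc(\alpha)=0\}/\!\sim$, where $\alpha\sim\beta$ if there are $a_i\in G_i$ with $\kappa(\beta)_{ij}=a_i\,\kappa(\alpha)_{ij}\,a_j^{-1}$ for all $i,j$.
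\end{defn}

\noindent Ilten and Robins state this definition for simplicial fans, but it makes sense as it stands in general. The equation $\mfoc(\alpha)=0$ says that $\kappa(\alpha)_{ij}\in G_{ij}$ for all $i,j$, that is, that $\kappa(\alpha)$ is a cocycle of $\mcL$. The relation $\sim$ is equivalence of these cocycles. So by its very definition, $\Def_\Sigma$ comes with an injective morphism of functors $\kappa:\Def_\Sigma\to\rF_\mcL$. For surjectivity we only need coset representatives.

\begin{lemma}\label{lemma:coset}
Every coset $gG_\sigma\subseteq G$ meets $W_\sigma\otimes\mfm$.
\end{lemma}
\begin{proof}
Write $g=w+\ell$ with $w\in W_\sigma\otimes\mfm$ and $\ell\in L_\sigma\otimes\mfm^k$, where $k\geq1$. By \eqref{eq:central}, $g\ell^{-1}\equiv w$ modulo $L\otimes\mfm^{k+1}$. Replacing $g$ by $g\ell^{-1}$ thus raises $k$ without changing the coset. We repeat this until $\mfm^k=0$.
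\end{proof}

\begin{prop}\label{prop:kappa}
The morphism $\kappa:\Def_\Sigma\to\rF_\mcL$ is an isomorphism.
\end{prop}
\begin{proof}
Let $y$ be a cocycle of $\mcL$. By Lemma \ref{lemma:coset}, there are $a_i\in G_i$ and a zero-cochain $\alpha$ with $y_{0i}a_i=s_i(\alpha_i)$. Then
\[
\kappa(\alpha)_{ij}=a_i^{-1}\,y_{0i}^{-1}\,y_{0j}\,a_j=a_i^{-1}\,y_{ij}\,a_j\in G_{ij}.
\]
Hence $\mfoc(\alpha)=0$, and $\kappa(\alpha)$ is equivalent to $y$.
\end{proof}

\subsection{Lifting cocycles}
Let $E=\KK[M]\otimes R\otimes\mfm$ be the kernel of $\eta$ on $G$. By \eqref{eq:bracket}, the group law on this normal subgroup is addition. By Lemma \ref{lemma:euler}, $\eta$ maps $G_\sigma$ onto $\T_X(U_\sigma)\otimes\mfm$ with kernel
\[
E_\sigma=E\cap G_\sigma=\CO_X(U_\sigma)\otimes R\otimes\mfm.
\]

\begin{prop}\label{prop:lift}
Let $h$ be a cocycle of $\T_X$ over $A$.
\begin{enumerate}[label={(\roman*)}]
\item If $H^2(X,\CO_X)=0$, then $h=\eta(y)$ for some cocycle $y$ of $\mcL$.\label{lift:exists}
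\item If $H^1(X,\CO_X)=0$, then any two cocycles of $\mcL$ with image $h$ are equivalent.\label{lift:unique}
\end{enumerate}
\end{prop}
\begin{proof}
Call a family $y_{ij}\in G_{ij}$ a \emph{lift} if $\eta(y_{ij})=h_{ij}$; it need not be a cocycle. Fix one lift $x$ and put $g_i=x_{0i}$. For any lift $y$, set
\[
\hat y_{ij}=g_i\,y_{ij}\,g_j^{-1}.
\]
This element lies in $E$, since its image $h_{0i}h_{ij}h_{0j}^{-1}$ under $\eta$ is trivial.

We first set up a complex in which to compare lifts. For a face $\tau$ of $\sigma_i$, put $E'_\tau=g_iE_\tau g_i^{-1}\subseteq E$. If $\tau$ is also a face of $\sigma_j$, then $g_j=\hat x_{ij}^{-1}g_ix_{ij}$ gives the same subgroup, because $x_{ij}\in G_\tau$ normalizes $E_\tau$ and $\hat x_{ij}$ centralizes $E$. Hence the groups
\[
C^p=\prod_{i_0,\dots,i_p}E'_{i_0\dots i_p}
\]
form a subcomplex of the complex of all $E$-valued cochains, with the \v{C}ech differential $d$. Filter $C^\bullet$ by the cochains with values in $L\otimes\mfm^k$. By \eqref{eq:central}, conjugation preserves $L\otimes\mfm^k$ and acts trivially on $L\otimes\mfm^k/\mfm^{k+1}$. The graded pieces of this finite filtration are therefore the complexes $\check C^\bullet(\sU,\CO_X)\otimes R\otimes\mfm^k/\mfm^{k+1}$, and so
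\begin{equation}\label{eq:vanish}
H^p(X,\CO_X)=0\quad\Longrightarrow\quad H^p(C^\bullet)=0.
\end{equation}

The lifts are the families with $y_{ij}\in E_{ij}x_{ij}$, so $y\mapsto\hat y$ is a bijection from the set of lifts onto $\hat x+C^1$. Moreover,
\begin{equation}\label{eq:linear}
g_i\,\big(y_{ij}\,y_{jk}\,y_{ik}^{-1}\big)\,g_i^{-1}=\hat y_{ij}+\hat y_{jk}-\hat y_{ik}=(d\hat y)_{ijk}.
\end{equation}
Thus a lift $y$ is a cocycle if and only if it satisfies the linear equation $d\hat y=0$.

For \ref{lift:exists}, note that $x_{ij}x_{jk}x_{ik}^{-1}\in E_{ijk}$ because $h$ is a cocycle. By \eqref{eq:linear}, $d\hat x$ lies in $C^2$, and it is closed since $d^2=0$. By \eqref{eq:vanish}, $d\hat x=dc$ for some $c\in C^1$. The lift with $\hat y=\hat x-c$ is a cocycle.

For \ref{lift:unique}, let $y$ and $y'$ be cocycles with image $h$. Then $\hat y-\hat y'\in C^1$ is closed, so by \eqref{eq:vanish} it equals $db$ for some $b\in C^0$. This says that $\hat y'_{ij}=b_i\,\hat y_{ij}\,b_j^{-1}$. Hence $y'_{ij}=a_i\,y_{ij}\,a_j^{-1}$, where $a_i=g_i^{-1}b_ig_i\in E_i\subseteq G_i$.
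\end{proof}

\begin{rem}
By \eqref{eq:bracket}, conjugation by $g_i$ acts on $E$ through the automorphism $\exp(h_{0i})$ of $\KK[M]\otimes A$. So $C^\bullet$ is the \v{C}ech complex of $\mfm\CO_Y\otimes R$, where $Y$ is the deformation of $X$ glued from $h$. The proof does not use this interpretation.
\end{rem}

\subsection{The main theorem}
We can now prove Theorem \ref{thm:main}, in a more precise form.

\begin{thm}\label{thm:iso}
Let $X=X_\Sigma$ be a toric variety with no torus factors. In the sequence
\[
\Def_\Sigma\xrightarrow{\ \kappa\ }\rF_{\mcL}\xrightarrow{\ \eta\ }\rF_{\T_X}\xrightarrow{\ \exp\ }\Def'_X,
\]
the outer morphisms are isomorphisms. The morphism $\eta$ is surjective if $H^2(X,\CO_X)=0$ and injective if $H^1(X,\CO_X)=0$. If both groups vanish, then all three morphisms are isomorphisms.
\end{thm}
\begin{proof}
The outer morphisms are covered by Proposition \ref{prop:kappa} and Lemma \ref{lemma:glue}, and the surjectivity of $\eta$ by Proposition \ref{prop:lift}\ref{lift:exists}. For injectivity, let $y$ and $y'$ be cocycles of $\mcL$ with equivalent images. Since $G_i\to\T_X(U_i)\otimes\mfm$ is onto, we may replace $y$ by an equivalent cocycle so that $\eta(y)=\eta(y')$. Now apply Proposition \ref{prop:lift}\ref{lift:unique}.
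\end{proof}

\begin{cor}\label{cor:complete}
For every complete fan $\Sigma$, we have $\Def_\Sigma\cong\Def'_{X_\Sigma}$.
\end{cor}
\begin{proof}
The rays of a complete fan span $N_\RR$, and $H^p(X_\Sigma,\CO_{X_\Sigma})=0$ for all $p>0$ by Demazure vanishing \cite[Theorem 9.2.3]{CLS11}.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The vanishing hypotheses}
We show that Theorem \ref{thm:main} needs both vanishing hypotheses, already for smooth $X$ and $A=\KK[t]/t^2$. For this ring, $\Def_\Sigma(A)\to\Def'_X(A)$ is the map $\eta:H^1(X,\mcL)\to H^1(X,\T_X)$ in the $M$-graded long exact sequence given by Lemma \ref{lemma:euler}. By \cite[Theorem 9.1.3]{CLS11},
\[
H^p(X,\mcL)_\bu\cong\bigoplus_\rho\widetilde H^{p-1}(V_{\rho,\bu},\KK),\qquad
H^p(X,\CO_X)_\bu\cong\widetilde H^{p-1}(V_\bu,\KK),
\]
where $V_\bu$ is defined like $V_{\rho,\bu}$ but without the term $\delta_{\rho\rho'}$. In both examples, $\dim R=1$.

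\begin{example}
Let $\Sigma$ consist of the proper faces of the cone generated by $(0,0,1)$, $(1,0,1)$, $(1,1,1)$, and $(0,1,1)$. Every $V_\bu$ is empty or connected, so $H^1(X,\CO_X)=0$. For $\bu=(0,0,-1)$, the set $V_\bu$ is the boundary of a square and each $V_{\rho,\bu}$ is a path. Thus $\mcL$ has no cohomology in degree $\bu$, and $H^1(X,\T_X)_\bu\cong H^2(X,\CO_X)_\bu\cong\KK$. Hence $\eta$ is not surjective.
\end{example}

\begin{example}
Let $\Sigma$ consist of the origin and the rays through $(0,1)$, $(1,1)$, and $(2,1)$. Every $V_\bu$ is finite, so $H^2(X,\CO_X)=0$. For $\bu=(0,-2)$, the proof of Lemma \ref{lemma:euler} gives $H^0(X,\T_X)_\bu=0$. The kernel of $\eta$ in degree $\bu$ is then $H^1(X,\CO_X)_\bu\cong\KK^2$. Hence $\eta$ is not injective.
\end{example}

\appendix
\section{Gluing locally trivial deformations}\label{ap:glue}
For completeness, we include the usual argument for Lemma \ref{lemma:glue}.

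\begin{proof}[Proof of Lemma \ref{lemma:glue}]
For a commutative $\KK$-algebra $B$, the exponential is an injective homomorphism from the group $\Der(B)\otimes\mfm$ to the group of $A$-algebra automorphisms $\phi$ of $B\otimes A$ that are the identity modulo $\mfm$. It is also surjective. Indeed, for $D=\log\phi$, the polynomial identity $e^{tD}(ab)=e^{tD}(a)\,e^{tD}(b)$ holds for all positive integers $t$. It therefore holds identically in $t$, and its linear term is the Leibniz rule for $D$. It follows that $\rF_{\T_X}(A)$ classifies the deformations that are trivial on every $U_i$.

It remains to see that a locally trivial deformation of an affine variety $U$ is trivial. Suppose that we have a trivialization modulo $\mfm^k$. By the first paragraph, automorphisms of a trivial affine deformation lift from $A/\mfm^k$ to $A/\mfm^{k+1}$. So the trivialization lifts locally on $U$. The differences of the local lifts define a class in $H^1(U,\T_U)\otimes\mfm^k/\mfm^{k+1}=0$, so these lifts can be corrected to agree on overlaps. We conclude by induction on $k$.
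\end{proof}

\end{document}
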